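\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rank}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Kt}{K^0_{\mathrm{top}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
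\newcommand{\cO}{\mathcal O}
\newcommand{\Hyp}{\mathbf U}
\newcommand{\dbar}{\bar\partial}

\title[Even Mukai lattices]{Self-Dual Kernels and Even Mukai Lattices\\ for Calabi--Yau Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\cA\) be a connected admissible subcategory of the derived category of a
smooth complex projective variety, and suppose that \(\cA\) is Calabi--Yau of
dimension \(n\equiv2\pmod4\). We prove that the Euler form on the topological
\(K\)-theory of \(\cA\), taken modulo torsion, is even and unimodular. The proof
needs no stability condition, moduli space, or deformation to a variety. For K3
categories, this reduces the problem of identifying the Mukai lattice with that
of a K3 surface to an inequality for its signature. We establish the inequality
for two classes of K3 categories. In general it remains open.
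\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Categorical setting and main results}\label{subsec:setting}

Let \(X\) be a smooth connected complex projective variety of dimension \(d\),
and let \(\cA\subset\Db(X)\) be an admissible subcategory with its induced dg
enhancement. We say that \(\cA\) is \emph{Calabi--Yau of dimension \(n\)} if there
is an isomorphism
\begin{equation}\label{eq:CY}
 \RHom(E,F)[n]\simeq\RHom(F,E)^\vee\qquad(E,F\in\cA)
\end{equation}
in the derived category of dg bimodules. We say that \(\cA\) is \emph{connected}
if \(\HH^0(\cA)=\C\) and \(\HH^j(\cA)=0\) for \(j<0\). A connected Calabi--Yau
category of dimension two with the Hochschild homology of a K3 surface is a
\emph{K3 category}.

The left adjoint \(\delta\colon\Db(X)\to\cA\) of the inclusion acts as a projector
on the topological \(K\)-group of \(X\). The \emph{Mukai lattice} of \(\cA\) is
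\[
 L:=\delta\bigl(\Kt(X)\bigr)/\text{torsion},\qquad (x,y):=-\chi_X(x,y).
\]
For the derived category of a K3 surface it is
\[
 \widetilde\Lambda:=\Hyp^{\oplus4}\oplus E_8(-1)^{\oplus2},
\]
the unique even unimodular lattice of signature \((4,20)\). Any period theory for
K3 categories starts from the question whether \(L\simeq\widetilde\Lambda\) for
every K3 category. The definition gives only the rank of \(L\), so three things
have to be determined: the discriminant, the parity, and the signature.

The first theorem determines the discriminant and the parity in full generality.

\begin{thm}\label{thm:main}
Let \(\cA\subset\Db(X)\) be a connected admissible subcategory which is
Calabi--Yau of dimension \(n\equiv2\pmod4\). Then \(L\) is an even unimodular
lattice. In particular, its signature \((p_+,p_-)\) satisfies
\[
 p_+\equiv p_-\pmod8.
\]
If \(n=2\), then \(\dim\HH^2(\cA)\) is even and nonzero. If \(\cA\) is a K3
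category, then \(L\simeq\widetilde\Lambda\) if and only if \(1\le p_+\le7\).
\end{thm}

The second theorem concerns the signature. Suppose that
\begin{equation}\label{eq:K3type}
 \sum_{p-q=2}h^{p,q}(X)=1,
\end{equation}
as is the case for cubic fourfolds, Gushel--Mukai fourfolds, and hyperplane
sections of \(\operatorname{Gr}(3,10)\). Fix an ample class on \(X\). Let
\(L_{\mathrm{prim}}\subset L_\Q\) consist of the classes \(x\) whose Mukai vector
\(\ch(x)\sqrt{\td(X)}\) lies in \(H^d(X,\Q)_{\mathrm{prim}}\), and put
\(L_{\mathrm{amb}}:=L_{\mathrm{prim}}^\perp\).

\begin{thm}\label{thm:K3}
Let \(\cA\subset\Db(X)\) be a K3 category, and assume \eqref{eq:K3type}. Then
\(p_+\) is a positive multiple of four. Suppose in addition that one of the
following holds:
\begin{enumerate}
\item[(a)] \(\dim L_{\mathrm{amb}}\le5\);
\item[(b)] \(d=4\) and \(b_2(X)\le2\).
\end{enumerate}
Then \(L\simeq\widetilde\Lambda\), and the lattice of integral Hodge classes in
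\(L\) has exactly two positive directions.
\end{thm}

Theorem~\ref{thm:main} settles the parity part of the question above.
Theorem~\ref{thm:K3} falls short of settling the signature part: we do not prove
that \(p_+=4\) for every K3 category.

\subsection{Mukai lattices and related results}

For a K3 surface, evenness of the Mukai lattice comes from Wu's formula, and the
signature comes from the Hodge index theorem. Neither argument makes sense for an
abstract category.

Addington--Thomas introduced the Mukai lattice of the Kuznetsov component of a
cubic fourfold and identified it with \(\widetilde\Lambda\) \cite{AT}. Their
construction is surveyed in \cite{MS}. Perry extended it to all Calabi--Yau
categories of dimension two in our sense, using Blanc's topological \(K\)-theory
\cite{Blanc,Perry}. In the cubic and Gushel--Mukai families, the isometry class
of \(L\) can be found by specializing to a member whose Kuznetsov component is the
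derived category of a K3 surface \cite{AT,KP}. For the Debarre--Voisin family,
Akazawa proved that \(L\) is unimodular and, by a computer-assisted calculation,
identified the orthogonal complement of a vector of square two with the second
cohomology of a hyperk\"ahler fourfold \cite{Aka}. The unimodularity in
Theorem~\ref{thm:main} is the easy part. We obtain it from the block triangular
form of the Euler matrix, as in \cite[Section~2.4]{Aka}.

The new assertion is evenness. For the class of an object \(E\), the integer
\(\chi(E,E)\) is even because \(\Ext^{n/2}(E,E)\) carries Mukai's symplectic form
\cite{Mukai}. But classes of objects do not span \(L\). Evenness on both the
algebraic and the transcendental sublattice would not suffice either, since an
overlattice of an even lattice can be odd. We know of no earlier argument that
treats all topological classes without information about a particular family.

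Our argument makes Mukai's symplectic form available for bundles that have no
holomorphic structure. The isomorphism \eqref{eq:CY} gives a pairing on the kernel
of \(\delta\), twisted by the exchange of the two factors of \(X\times X\). We
replace the kernel by a single vector bundle with such a pairing; this step is a
version of Ranicki's instant surgery obstruction \cite{Ranicki}. The Euler square
of any smooth bundle is then, modulo two, the index of a Dirac operator on
\(X\times X\) whose kernel and cokernel are quaternionic. The use of a
quaternionic structure to make an index even goes back to the divisibility
theorems of Atiyah--Hirzebruch \cite{AH59}. Antilinear structures covering an
involution of the base are those of Atiyah's \(KR\)-theory \cite{AtiyahKR}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation for kernels and Mukai lattices.
Section~\ref{sec:kernel} constructs the pairing on the projection kernel,
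determines its sign, and deduces unimodularity. In Section~\ref{sec:bundle} we
pass from the kernel to a vector bundle, and in Section~\ref{sec:index} we prove
the parity statement for Dirac operators. These are combined in
Section~\ref{sec:main-proof} to prove Theorem~\ref{thm:main}.
Section~\ref{sec:K3} proves Theorem~\ref{thm:K3} and gives an application to
hyperk\"ahler periods.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{subsec:notation}

We work over \(\C\), and all functors between derived categories are derived.
Tensor products of complexes obey the Koszul sign rule. We write \(\Hyp\) for the
hyperbolic plane. A lattice is \emph{even} if every vector has even square.

Put \(Y:=X\times X\), with projections \(\pi_1,\pi_2\), and let \(s\colon Y\to Y\)
exchange the factors. Pullback of forms identifies \(s^*\omega_Y\) with
\(\omega_Y\), and the trace \(\int_Y\colon H^{2d}(Y,\omega_Y)\to\C\) is invariant
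under \(s\). For a perfect complex, a smooth complex vector bundle, or a
topological \(K\)-class \(K\) on \(Y\), define
\[
 K^\dagger:=s^*K^\vee\otimes\omega_Y.
\]
There is a canonical identification \(K^{\dagger\dagger}=K\).

A morphism \(b\colon K\otimes s^*K\to\omega_Y[m]\) is called a \emph{pairing}. It is
\emph{perfect} if the adjoint morphism \(K\to K^\dagger[m]\) is an isomorphism.
Its \emph{transpose} is the composite
\[
 b^{\mathsf t}\colon K\otimes s^*K\simeq s^*K\otimes K
 \xrightarrow{\ s^*b\ }s^*\omega_Y[m]=\omega_Y[m].
\]
We have \((b^{\mathsf t})^{\mathsf t}=b\), and we call \(b\)
\emph{\(\varepsilon\)-symmetric} if \(b^{\mathsf t}=\varepsilon b\). For a vector
bundle and \(m=0\), this condition reads
\begin{equation}\label{eq:symmetric}
 b(w,s^*v)=\varepsilon\,s^*\bigl(b(v,s^*w)\bigr)
\end{equation}
for all smooth sections \(v,w\).

For a topological \(K\)-class \(z\) on a smooth projective variety \(Z\), the
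integer \(\chi(Z,z):=\int_Z\ch(z)\td(Z)\) is its pushforward to a point. We put
\(\chi_X(x,y):=\chi(X,x^\vee\otimes y)\). Since \(Y\) has even dimension, the
symmetry of the Todd class gives
\begin{equation}\label{eq:top-Serre}
 \chi(Y,z^\dagger)=\chi(Y,z)\qquad(z\in\Kt(Y)).
\end{equation}
By Poincar\'e duality and the universal coefficient theorem for complex
\(K\)-theory \cite{Yosimura}, the form \(\chi_X\) is perfect on
\(\Kt(X)/\text{torsion}\).

\subsection{Kernels and bimodules}\label{subsec:kernels}

A kernel \(K\in\Db(Y)\) defines a dg bimodule over the perfect complexes on \(X\),
namely
\[
 H_K(E,F):=R\Gamma\bigl(Y,K\otimes(F\boxtimes E^\vee)\bigr).
\]
The functor \(K\mapsto H_K\) to the derived category of bimodules is fully
faithful \cite[Theorem~8.9]{Toen}. A pairing
\(b\colon K\otimes s^*K\to\omega_Y[2d-n]\) induces pairings
\begin{equation}\label{eq:induced}
 B_{E,F}\colon H_K(E,F)\otimes H_K(F,E)\longrightarrow\C[-n],\qquad
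 \alpha\otimes\gamma\longmapsto\int_Yb(\alpha\cup s^*\gamma).
\end{equation}
Here \(F\boxtimes E^\vee\) is contracted with
\(s^*(E\boxtimes F^\vee)=F^\vee\boxtimes E\). These pairings are natural in \(E\)
and \(F\). Since the trace is \(s\)-invariant, replacing \(b\) by \(b^{\mathsf t}\)
replaces \(B_{E,F}\) by the graded transpose of \(B_{F,E}\). In the same way, Serre
duality on \(Y\) gives an isomorphism of bimodules
\begin{equation}\label{eq:dual-bimodule}
 H_K(F,E)^\vee\simeq H_{K^\dagger[2d]}(E,F).
\end{equation}

The functor \(\delta\), viewed as an endofunctor of \(\Db(X)\), has a kernel
\(\cD\in\Db(Y)\), so that \(\delta F=\pi_{2*}(\cD\otimes\pi_1^*F)\). The unit
\(\mathrm{id}\to\delta\) comes from a morphism of kernels, and the convolution of
\(\cD\) with itself is isomorphic to \(\cD\) \cite[Theorem~7.1]{KuzBC}. Adjunction
gives an isomorphism of bimodules
\begin{equation}\label{eq:HD}
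 H_{\cD}(E,F)\simeq\RHom(E,\delta F)\simeq\RHom(\delta E,\delta F).
\end{equation}
Moreover,
\begin{equation}\label{eq:End}
 \Hom_Y(\cD,\cD)\simeq\HH^0(\cA)
\end{equation}
by \cite[Section~4]{KuzHH}.

\subsection{The Mukai lattice and Hochschild homology}\label{subsec:lattice}

The map from algebraic to topological \(K\)-theory commutes with pullbacks, tensor
products, and pushforwards between smooth projective varieties \cite{AH62}. Hence
\[
 \delta y:=\pi_{2!}\bigl([\cD]\otimes\pi_1^*y\bigr)
\]
defines an idempotent endomorphism of \(\Kt(X)\).

\begin{dfn}
The Mukai lattice \(L\) is the image of \(\delta\) on \(\Kt(X)/\text{torsion}\), with
the pairing \(-\chi_X\).
\end{dfn}

The Mukai vector identifies \(\Kt(X)_\C\) with the even cohomology of \(X\). The
projector \(\delta\) is induced by an algebraic class, so it preserves the grading
by \(p-q\). The resulting graded pieces of \(L_\C\) are the even Hochschild
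homology groups of \(\cA\) \cite[Proposition~5.4]{Perry}. Pieces of degrees \(j\)
and \(j'\) are orthogonal unless \(j+j'=0\).

Suppose that \(\cA\) is connected and \(n=2\). Then \eqref{eq:CY} identifies
Hochschild homology with Hochschild cohomology, up to a shift by two. It follows
that \(L\) has a Hodge structure of weight two with
\begin{equation}\label{eq:Hodge}
 \dim L^{2,0}=\dim L^{0,2}=1,\qquad\dim L^{1,1}=\dim\HH^2(\cA),
\end{equation}
where \(L^{2,0}\) is the piece with \(p-q=2\); see \cite[Section~6]{Perry}.

\section{The projection kernel and its self-duality}\label{sec:kernel}

In this section \(\cA\) is connected and Calabi--Yau of even dimension \(n\).

\subsection{The pairing and its sign}

\begin{prop}\label{prop:pairing}
There is a perfect pairing
\[
 b\colon\cD\otimes s^*\cD\longrightarrow\omega_Y[2d-n]
\]
with \(b^{\mathsf t}=b\).
\end{prop}

\begin{proof}
Combining \eqref{eq:HD}, \eqref{eq:CY}, and \eqref{eq:dual-bimodule}, we get
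isomorphisms of bimodules
\[
 H_{\cD}(E,F)[n]\simeq H_{\cD}(F,E)^\vee\simeq H_{\cD^\dagger[2d]}(E,F).
\]
Full faithfulness yields \(\cD\simeq\cD^\dagger[2d-n]\), that is, a perfect pairing
\(b\). By \eqref{eq:End}, the space of all pairings with this target is
one-dimensional. Transposition is an involution of this space, so
\(b^{\mathsf t}=\varepsilon b\) with \(\varepsilon=\pm1\).

To find the sign, take a nonzero object \(E\in\cA\). Then \(B:=B_{E,E}\) is a
nondegenerate pairing on \(\Ext^*(E,E)\), so there is \(g\in\Ext^n(E,E)\) with
\(B(\mathrm{id}_E,g)\ne0\). Naturality of \eqref{eq:induced} in \(F\), applied to the
morphism \(g\) of even degree, gives \(B(g\circ f,h)=B(f,h\circ g)\) for all \(f,h\).
Taking \(f=h=\mathrm{id}_E\), we find
\[
 B(g,\mathrm{id}_E)=B(\mathrm{id}_E,g).
\]
On the other hand, \(\varepsilon\)-symmetry gives
\(B(g,\mathrm{id}_E)=\varepsilon B(\mathrm{id}_E,g)\). No Koszul sign occurs, because
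both arguments have even degree. Thus \(\varepsilon=1\).
\end{proof}

\begin{cor}\label{cor:shift}
Put \(k:=n/2-d\) and \(Q:=\cD[k]\). Then \(Q\) has a perfect \((-1)^k\)-symmetric
pairing \(Q\otimes s^*Q\to\omega_Y\).
\end{cor}

\begin{proof}
Tensor \(b\) with an isomorphism \(\C[k]\otimes\C[k]\simeq\C[2k]\). The target
becomes \(\omega_Y[2d-n+2k]=\omega_Y\). The symmetry isomorphism acts on
\(\C[k]\otimes\C[k]\) by \((-1)^k\).
\end{proof}

\subsection{Symmetry and unimodularity}

For \(x,y\in\Kt(X)\), define
\begin{equation}\label{eq:e}
 e(x,y):=\chi_X(x,\delta y)=\chi\bigl(Y,[\cD]\otimes(y\boxtimes x^\vee)\bigr).
\end{equation}
The second expression follows from the projection formula.

\begin{prop}\label{prop:unimodular}
The form \(e\) is symmetric, and \(e(x,y)=\chi_X(\delta x,\delta y)\). The pairing on
\(L\) is symmetric and unimodular.
\end{prop}

\begin{proof}
Since \(2d-n\) is even, Proposition~\ref{prop:pairing} gives
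\([\cD]^\dagger=[\cD]\). Therefore
\[
 \bigl([\cD]\otimes(y\boxtimes x^\vee)\bigr)^\dagger=[\cD]\otimes(x\boxtimes y^\vee),
\]
and \eqref{eq:top-Serre} shows that \(e\) is symmetric. As \(\delta^2=\delta\), we
obtain
\[
 \chi_X(\delta x,\delta y)=e(\delta x,y)=e(y,\delta x)=e(y,x)=e(x,y).
\]
In particular, \(\chi_X(x-\delta x,\delta y)=0\) for all \(x,y\). The matrix of
\(\chi_X\) is thus block triangular for the decomposition
\[
 \Kt(X)/\text{torsion}=L\oplus\ker\delta.
\]
Its determinant is \(\pm1\), and the diagonal blocks have integer entries. Hence
each of them has determinant \(\pm1\).
\end{proof}

\section{From a self-dual complex to a vector bundle}\label{sec:bundle}

\subsection{A pairing at the level of complexes}

Let \(Q\in\Db(Y)\) have a perfect \(\varepsilon\)-symmetric pairing with values in
\(\omega_Y\).

\begin{lem}\label{lem:strict}
The object \(Q\) is represented by a bounded complex \((P,\partial)\) of vector
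bundles, and the pairing by a chain map \(b\colon P\otimes s^*P\to\omega_Y\), such
that \(b^{\mathsf t}=\varepsilon b\) as chain maps.
\end{lem}

\begin{proof}
Since \(Y\) is smooth and projective, \(\Db(Y)\) is the bounded derived category of
the exact category of vector bundles. Choose a bounded complex \(P_0\) of vector
bundles representing \(Q\). The adjoint morphism \(Q\to Q^\dagger\) is given by a
roof
\[
 P_0\xleftarrow{\ u\ }P\xrightarrow{\ f\ }P_0^\dagger,
\]
where \(u\) is a quasi-isomorphism of such complexes. The chain map
\(u^\dagger f\colon P\to P^\dagger\) defines a chain-level pairing \(b_0\) on \(P\)
representing the given one. In the derived category we have
\(b_0^{\mathsf t}=\varepsilon b_0\). Hence
\(b:=(b_0+\varepsilon b_0^{\mathsf t})/2\) represents the same pairing and has the
required symmetry.
\end{proof}

\subsection{The middle of the mapping cone}

\begin{prop}\label{prop:bundle}
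There are a vector bundle \(M\) on \(Y\) with a perfect \(\varepsilon\)-symmetric
pairing \(M\otimes s^*M\to\omega_Y\) and a class \(w\in K_0(Y)\) such that
\[
 [Q]=[M]+w+w^\dagger.
\]
\end{prop}

\begin{proof}
Take \((P,b)\) from Lemma~\ref{lem:strict}, and let
\(\varphi\colon P\to P^\dagger\) be the adjoint quasi-isomorphism. Its cone \(C\) is
a bounded exact complex of vector bundles, with
\[
 C^j=P^{j+1}\oplus(P^{-j})^\dagger.
\]
All kernels and images of its differentials are therefore subbundles.

Consider the two terms
\[
 C^{-1}=P^0\oplus(P^1)^\dagger,\qquad
 C^0=(P^0)^\dagger\oplus P^1=(C^{-1})^\dagger.
\]
Let \(c\) be the pairing on \(C^{-1}\) whose only nonzero component is
\[
 P^0\otimes s^*\bigl((P^1)^\dagger\bigr)\xrightarrow{\ \partial\otimes1\ }
 P^1\otimes(P^1)^\vee\otimes\omega_Y\longrightarrow\omega_Y.
\]
Let \(b^0\) be the restriction of \(b\) to \(P^0\otimes s^*P^0\), extended by zero.
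The pairing
\[
 \beta:=b^0+c+\varepsilon c^{\mathsf t}
\]
on \(C^{-1}\) is \(\varepsilon\)-symmetric. Its adjoint map \(C^{-1}\to C^0\) has the
form
\[
 \begin{pmatrix}\varphi^0&\pm\partial^\dagger\\ \pm\partial&0\end{pmatrix}.
\]
The differential of the cone has the same form. The two maps differ at most by
sign changes on the summand \((P^1)^\dagger\) of the source and on the summand
\(P^1\) of the target. So the adjoint of \(\beta\) has constant rank, and its image
is isomorphic to the image of \(C^{-1}\to C^0\).

Let \(M\) be the quotient of \(C^{-1}\) by the kernel of this adjoint map. By
symmetry, \(\beta\) descends to a perfect \(\varepsilon\)-symmetric pairing on \(M\).
Exactness of \(C\) gives
\[
 [M]=[C^{-1}]-[C^{-2}]+\cdots
 =\sum_{j\le0}(-1)^j[P^j]-\sum_{j\ge1}(-1)^j[P^j]^\dagger.
\]
The assertion follows with \(w:=\sum_{j\ge1}(-1)^j[P^j]\).
\end{proof}

\section{A quaternionic structure and the parity of the index}\label{sec:index}

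The bundle in the next proposition is not assumed to be holomorphic.

\begin{prop}\label{prop:index}
Let \(V\) be a smooth complex vector bundle on \(Y\) with a perfect
\(\varepsilon\)-symmetric pairing \(\beta\colon V\otimes s^*V\to\omega_Y\). If
\(\varepsilon=(-1)^{d+1}\), then \(\chi(Y,V)\) is even.
\end{prop}

\subsection{Compatible metrics and connections}

Fix an \(s\)-invariant K\"ahler metric on \(Y\), and give \(\omega_Y\) the induced
metric and its Chern connection. Let \(\varphi\colon V\to V^\dagger\) be the
isomorphism adjoint to \(\beta\).

\begin{lem}\label{lem:metric}
There are a Hermitian metric and a unitary connection on \(V\) for which
\(\varphi\) is a parallel isometry.
\end{lem}

\begin{proof}
A metric \(h\) on \(V\) induces one on \(V^\dagger\); let \(h'\) be its pullback by
\(\varphi\). The symmetry of \(\beta\) implies \(h''=h\). Take the geometric mean of
\(h\) and \(h'\): in a basis that is orthonormal for \(h\) and diagonalizes \(h'\) with
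entries \(\lambda_i\), it is diagonal with entries \(\sqrt{\lambda_i}\). This mean is
smooth, is symmetric in the two metrics, and commutes with duals and pullbacks.
It is therefore fixed by \(h\mapsto h'\), so \(\varphi\) is an isometry for it.

For this metric, the same construction gives an affine involution
\(\nabla\mapsto\nabla'\) on the space of unitary connections. The connection
\((\nabla+\nabla')/2\) is fixed, so it makes \(\varphi\) parallel.
\end{proof}

Write \(A^r\) for the space of smooth \(V\)-valued \((0,r)\)-forms. Let
\(\dbar\colon A^r\to A^{r+1}\) be the \((0,1)\)-part of this connection, and let
\(\dbar^*\) be its formal adjoint. We do not assume \(\dbar^2=0\). The operator
\(D:=\dbar+\dbar^*\) is elliptic and formally self-adjoint. The index theorem
\cite{AS} gives
\begin{equation}\label{eq:AS}
 \chi(Y,V)=\dim\ker\bigl(D|_{A^{\mathrm{even}}}\bigr)
 -\dim\ker\bigl(D|_{A^{\mathrm{odd}}}\bigr).
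\end{equation}

\subsection{The antilinear symmetry}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
For \(\alpha\in A^{2d-r}\) and \(\gamma\in A^r\), put
\[
 B(\alpha,\gamma):=\int_Y\beta(\alpha\wedge s^*\gamma).
\]
The map \(s\) preserves the orientation, so \eqref{eq:symmetric} gives
\begin{equation}\label{eq:B-sym}
 B(\alpha,\gamma)=\varepsilon(-1)^rB(\gamma,\alpha).
\end{equation}
Since \(\beta\) is parallel and \(s\) is holomorphic, the Leibniz rule and Stokes'
theorem give
\begin{equation}\label{eq:B-Stokes}
 B(\dbar\alpha,\gamma)=(-1)^rB(\alpha,\dbar\gamma)
 \qquad(\alpha\in A^{2d-r-1},\ \gamma\in A^r).
\end{equation}

Let \(\langle\,,\rangle\) be the \(L^2\)-product, antilinear in the second variable.
Normalize it so that wedge products of members of a unitary coframe have norm one,
and so that the volume form has norm one. The pointwise pairing defining \(B\) is
then unitary, by Lemma~\ref{lem:metric}. Hence the formula
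\[
 B(\alpha,\gamma)=\langle\alpha,J\gamma\rangle
\]
defines an antilinear bijection \(J\colon A^r\to A^{2d-r}\) with
\(\langle J\gamma,J\gamma'\rangle=\langle\gamma',\gamma\rangle\). By
\eqref{eq:B-sym},
\[
 \langle\alpha,J\gamma\rangle=\varepsilon(-1)^r\langle\gamma,J\alpha\rangle
 =\varepsilon(-1)^r\langle J^2\alpha,J\gamma\rangle.
\]
As \(r\) and \(2d-r\) have the same parity, we obtain
\begin{equation}\label{eq:J2}
 J^2=\varepsilon(-1)^r\quad\text{on }A^r.
\end{equation}

For \(\gamma\in A^r\), equation \eqref{eq:B-Stokes} is the first of the identities
\begin{equation}\label{eq:J-dbar}
 \dbar^*J\gamma=(-1)^rJ\dbar\gamma,\qquad
 \dbar J\gamma=(-1)^{r+1}J\dbar^*\gamma.
\end{equation}
To get the second, apply the first to \(J\gamma\). By \eqref{eq:J2}, this gives
\(\varepsilon\dbar^*\gamma=J\dbar J\gamma\). Now apply \(J\) and use \eqref{eq:J2} in
degree \(2d-r+1\).

Define an antilinear map \(I\) by \(I\gamma:=i^rJ\gamma\) for \(\gamma\in A^r\). It
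preserves \(A^{\mathrm{even}}\) and \(A^{\mathrm{odd}}\), and
\[
 I^2\gamma=i^{2d-r}(-i)^rJ^2\gamma=\varepsilon(-1)^d\gamma=-\gamma.
\]
By \eqref{eq:J-dbar} and the definition of \(I\),
\[
 DI\gamma=(-1)^ri^r\bigl(J\dbar\gamma-J\dbar^*\gamma\bigr),\qquad
 ID\gamma=i^{r+1}\bigl(J\dbar\gamma-J\dbar^*\gamma\bigr).
\]
Thus \(DI=-i\,ID\) on \(A^{\mathrm{even}}\) and \(DI=i\,ID\) on \(A^{\mathrm{odd}}\).
Both kernels in \eqref{eq:AS} are therefore stable under \(I\). A complex vector
space with an antilinear endomorphism of square \(-1\) is a quaternionic vector
space, so both kernels have even complex dimension.
\end{proof}

\section{Evenness of the Mukai lattice}\label{sec:main-proof}

\subsection{Proof of the main theorem}

We use two classical facts \cite[Chapter~V]{Serre}. An even unimodular lattice of
signature \((p_+,p_-)\) satisfies \(p_+\equiv p_-\pmod8\). An indefinite even
unimodular lattice is determined up to isometry by its signature.

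\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:unimodular}, the lattice \(L\) is unimodular and
\((\delta x,\delta x)=-e(x,x)\). We show that \(e(x,x)\) is even for every
\(x\in\Kt(X)\).

\emph{Step 1: Classes of bundles.}
Let \(E\) be a smooth complex vector bundle on \(X\), and put
\(Z:=E\boxtimes E^\vee\). The fibers of \(Z\) and \(s^*Z\) at \((x_1,x_2)\) are
\(\Hom(E_{x_2},E_{x_1})\) and \(\Hom(E_{x_1},E_{x_2})\). The trace of the composite is
a nondegenerate form \(Z\otimes s^*Z\to\C\) which equals its own transpose.

Apply Proposition~\ref{prop:bundle} to the complex \(Q=\cD[k]\) of
Corollary~\ref{cor:shift}. Since \(n/2\) is odd, the sign of its pairing is
\[
 \varepsilon=(-1)^{n/2-d}=(-1)^{d+1}.
\]
We have \((w\otimes Z)^\dagger=w^\dagger\otimes Z\). Hence \eqref{eq:e} and
\eqref{eq:top-Serre} give
\[
 (-1)^ke([E],[E])=\chi(Y,M\otimes Z)+2\chi(Y,w\otimes Z).
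\]
The bundle \(M\otimes Z\) has a perfect \(\varepsilon\)-symmetric pairing with values
in \(\omega_Y\). By Proposition~\ref{prop:index}, the right-hand side is even.

\emph{Step 2: Arbitrary classes.}
Because \(e\) is symmetric, the map \(x\mapsto e(x,x)\bmod2\) is additive. It
vanishes on classes of bundles, and these generate \(\Kt(X)\). So \(L\) is even, and
\(p_+\equiv p_-\pmod8\).

\emph{Step 3: Dimension two.}
Let \(n=2\). The rank \(p_++p_-\) is even, and by \eqref{eq:Hodge} it equals
\(2+\dim\HH^2(\cA)\). Suppose that \(\HH^2(\cA)=0\), and let \(\sigma\) span
\(L^{2,0}\). As \((\sigma,\sigma)=0\), the real and imaginary parts of \(\sigma\) are
orthogonal and have equal squares. They span \(L_\R\), so \(L\) is definite of rank
two. This contradicts the congruence.

For a K3 category we have \(p_++p_-=24\), so the congruence says that \(4\mid p_+\).
Thus \(1\le p_+\le7\) holds exactly when the signature is \((4,20)\), that is, when
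\(L\simeq\widetilde\Lambda\).
\end{proof}

\subsection{The role of the hypotheses}

\begin{rem}
Evenness fails for \(n\equiv0\pmod4\). A point is an example with \(n=0\). A smooth
sextic fourfold containing a plane \(\Pi\) is an example with \(n=4\), since
\(\chi(\cO_\Pi,\cO_\Pi)=[\Pi]^2=21\).

It is also not enough to assume that the Serre functor acts trivially on \(L\). On
an Enriques surface it does, yet \(\chi(\cO,\cO)=1\). So the isomorphism of kernels
in Proposition~\ref{prop:pairing} cannot be replaced by an equality of rational
\(K\)-classes.
\end{rem}

\section{Comparison with the Mukai lattice of a K3 surface}\label{sec:K3}

\subsection{The primitive and ambient parts}

Let \(\cA\) be connected and Calabi--Yau of dimension two, and assume
\eqref{eq:K3type}. Since \(h^{p,q}=h^{d-q,d-p}\), the unique nonzero term of that
sum lies in the middle cohomology. So \(d=2m\), and the term is \(h^{m+1,m-1}=1\).
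Write \(N:=L\cap L^{1,1}\) for the lattice of integral Hodge classes.

\begin{prop}\label{prop:ambient}
There is an orthogonal decomposition
\[
 L_\Q=L_{\mathrm{prim}}\perp L_{\mathrm{amb}},\qquad L_{\mathrm{amb}}\subset N_\Q.
\]
Let \(a\) be the number of positive directions of \(L_{\mathrm{amb}}\). Then \(N\) has
\(a\) positive directions, and
\[
 p_+=2+a,\qquad\dim\HH^2(\cA)\equiv2a+2\pmod8.
\]
Moreover, \((\sigma,\bar\sigma)>0\) for every nonzero \(\sigma\in L^{2,0}\).
\end{prop}

\begin{proof}
By \eqref{eq:Hodge} and \eqref{eq:K3type}, the Mukai vector maps \(L^{2,0}\) onto
\(H^{m+1,m-1}(X)\). This space is primitive because \(H^{m+2,m}(X)=0\). Hence
\(L_{\mathrm{prim}}\) is a rational Hodge substructure whose complexification
contains \(L^{2,0}\oplus L^{0,2}\).

If \(x,y\in L_{\mathrm{prim}}\) have Mukai vectors \(\xi,\eta\), then Riemann--Roch
gives
\[
 (x,y)=-(-1)^m\int_X\xi\,\eta.
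\]
For a nonzero primitive class \(\xi\) of type \((p,q)\) with \(p+q=2m\), the
Hodge--Riemann relations say that
\[
 i^{p-q}(-1)^m\int_X\xi\,\bar\xi>0.
\]
So the Mukai pairing is positive definite on the real plane in
\(L^{2,0}\oplus L^{0,2}\), and negative definite on the real \((1,1)\)-part of
\(L_{\mathrm{prim}}\). In particular, \(L_{\mathrm{prim}}\) is nondegenerate and has
two positive directions.

Its orthogonal complement is rational and orthogonal to \(L^{2,0}\oplus L^{0,2}\),
so it consists of Hodge classes. We obtain
\[
 N_\Q=L_{\mathrm{amb}}\perp(N_\Q\cap L_{\mathrm{prim}}),
\]
where the second summand is negative definite. Finally,
\(p_+-p_-=2a+2-\dim\HH^2(\cA)\), and this number is divisible by eight by
Theorem~\ref{thm:main}.
\end{proof}

\subsection{Determination of the signature}

\begin{proof}[Proof of Theorem~\ref{thm:K3}]
The proof of Theorem~\ref{thm:main} showed that \(4\mid p_+\), and
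Proposition~\ref{prop:ambient} gives \(p_+=2+a>0\). It remains to prove \(p_+\le7\)
under either hypothesis, for then \(p_+=4\) and \(a=2\).

Under (a), we have \(p_+\le2+\dim L_{\mathrm{amb}}\le7\).

Assume (b). Then \(h^{2,0}(X)=0\) and \(h^{3,1}(X)=1\). By the Lefschetz
decomposition and the Hodge--Riemann relations, the intersection form on
\(H^4(X,\R)\) has \(b_2(X)+1\) negative directions. Two of them come from
\(H^{3,1}\oplus H^{1,3}\), and the other \(b_2(X)-1\) come from the primitive part of
\(H^2\). Choose a maximal positive definite subspace \(H^4_+\subset H^4(X,\R)\), and
set
\[
 W:=\bigl\{x\in\Kt(X)_\R\bigm|\ch(x)\in H^4_+\oplus H^6(X,\R)\oplus H^8(X,\R)\bigr\}.
\]
For \(x\in W\) we have \(\chi_X(x,x)=\int_X\ch_2(x)^2\ge0\). So a subspace of
\(L_\R\) on which the Mukai pairing is positive definite meets \(W\) only in zero.
Consequently,
\[
 p_+\le\operatorname{codim}W=1+b_2(X)+\bigl(b_2(X)+1\bigr)\le6.\qedhere
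\]
\end{proof}

For cubic fourfolds, Gushel--Mukai fourfolds, and hyperplane sections of
\(\operatorname{Gr}(3,10)\), the space \(L_{\mathrm{prim}}\) contains the vanishing
cohomology, which has rank \(22\). Part (a) thus recovers their Mukai lattices by a
single argument. Part (b) applies to every K3 category in a Fano fourfold with
\(h^{3,1}=1\) and Picard number at most two. It requires no knowledge of the
complementary subcategory.

\subsection{Hyperk\"ahler periods}

\begin{cor}\label{cor:HK}
In the situation of Theorem~\ref{thm:K3}, assume \textup{(a)} or \textup{(b)}.
Then \(N\) contains infinitely many primitive vectors of positive square. For each
such vector \(v\), with \(v^2=2r-2\), there are a projective hyperk\"ahler manifold
\(M_v\) of \(\mathrm{K3}^{[r]}\)-type and an integral Hodge isometry
\[
 v^\perp\simeq H^2(M_v,\Z).
\]
\end{cor}

\begin{proof}
The first assertion holds because \(N\) has two positive directions. Primitive
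vectors of a given square in \(\widetilde\Lambda\) form a single orbit under its
isometry group, by Eichler's criterion. Hence
\[
 v^\perp\simeq\Hyp^{\oplus3}\oplus E_8(-1)^{\oplus2}\oplus\langle2-2r\rangle,
\]
which is the Beauville--Bogomolov lattice of \(\mathrm{K3}^{[r]}\)-type. A generator
\(\sigma\) of \(L^{2,0}\) lies in \(v^\perp\otimes\C\) and satisfies
\((\sigma,\sigma)=0\). Proposition~\ref{prop:ambient} gives
\((\sigma,\bar\sigma)>0\). Every such line is the period of a marked manifold of
this deformation type \cite[Theorem~8.1]{Huy}, which provides \(M_v\). The lattice
\(N\cap v^\perp\) has a vector of positive square. So \(M_v\) has a line bundle of
positive square, and it is projective by \cite[Theorem~3.11]{Huy} and its erratum.
\end{proof}

The corollary is Hodge-theoretic: it does not identify \(M_v\) with a moduli space
of objects of \(\cA\). Without (a) or (b), our results still allow a K3 category
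satisfying \eqref{eq:K3type} to have \(a=6,10,14,\dots\). Excluding these values
would be a Hodge index theorem for K3 categories, which we have not proved.

\end{document}
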